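\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\rgr}{\rho_{\mathrm{gr}}}
\newcommand{\rloc}{\rho_{\mathrm{loc}}}
\newcommand{\rhat}{\widehat{\rho}}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\soc}{soc}

\begin{document}

\title{Cohen--Macaulay modules of small rank on completed cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask whether the least rank of a non-free maximal Cohen--Macaulay module at the vertex of a hypersurface cone is attained by a graded module, and we answer in the negative. In every even degree at least $20$ we find smooth threefolds in $\PP^4$ on which all aCM vector bundles of rank two split, although the completed cone carries a non-free maximal Cohen--Macaulay module of rank two. No smooth hypersurface of smaller dimension shows such a gap. Then we prove that the ratio of the graded minimum to the local one is unbounded, both for weighted homogeneous isolated singularities and for normal projective hypersurfaces.
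\end{abstract}

\maketitle

\section{Introduction}

From the time Eisenbud \cite{E} described the maximal Cohen--Macaulay (for short, MCM) modules on a hypersurface by matrix factorizations, their smallest possible rank has been studied in two settings. The first is that of complete local rings, as in the classification of hypersurfaces of finite type in \cite{BGS,Kn}. The second is that of graded rings, where the modules correspond to arithmetically Cohen--Macaulay (for short, aCM) sheaves on a projective hypersurface. For both, Buchweitz, Greuel and Schreyer conjectured in \cite{BGS} that a non-free MCM module has rank at least $2^{\lceil c/2\rceil-2}$, where $c$ is the codimension of the singular locus in the ambient space. Much of the later work belongs to the second setting. Mohan Kumar, Rao and Ravindra showed in \cite{KRR1,KRR2} that aCM bundles of rank two split on general fourfolds of degree at least three and on general threefolds of degree at least six. Rank three is treated in \cite{RT}, generic polynomials of given strength in \cite{Er}, and Ulrich bundles in \cite{DRV,LRT}.

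One would like to know whether the two settings give the same number for a given hypersurface. Several results point in this direction. If a graded ring has finite Cohen--Macaulay type, then every MCM module over its completion comes from a graded one; see \cite{AR}. For the cone over a smooth hypersurface of dimension at least two, the same holds for modules of rank one, because the divisor class group does not change under completion; see \cite{Fl}. On such a cone a maximally generated MCM module also yields an Ulrich bundle of the same rank; see \cite[Theorem 6.2]{DRV}. The discrepancies that we know of are the classical ones in rank one, for rings of dimension two such as $\kk[x,y,z]/(x^2+y^3+z^7)$, which is factorial while its completion is not; see \cite{Fo}. To our knowledge the question has remained open for cones over smooth hypersurfaces, and it was not known whether the two numbers can be far apart. We settle both points here.

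We work over an algebraically closed field $\kk$ of characteristic $0$. For a graded hypersurface ring $R=S/(f)$, let $\rgr(f)$ be the least rank of a non-free graded MCM module. Let $\rloc(f)$ and $\rhat(f)$ be the corresponding minima over the local ring at the vertex and over its completion, so that $\rhat(f)\le \rloc(f)\le\rgr(f)$. Our first result concerns smooth threefolds.

\begin{theorem}\label{smooth}
Let $d=2e\ge 20$. In $\kk[x,y,z_1,z_2,z_3]$, take a general form $Q\in (x,y)^2$ of degree $d$ and general forms $g_1,g_2,g_3$ of degree $e$, and set
$$f=Q+g_1^2+g_2g_3.$$
Then $X=V(f)\subset \PP^4$ is smooth, and
\begin{itemize}
\item[(i)] every aCM vector bundle of rank two on $X$ splits;
\item[(ii)] the ring $\kk[[x,y,z_1,z_2,z_3]]/(f)$ has a non-free MCM module of rank two.
\end{itemize}
In particular, $\rhat(f)\le 2<\rgr(f)$.
\end{theorem}

\noindent Dimension three is the first in which this can happen; see Remark \ref{low}. The threefolds in Theorem \ref{smooth} are special, so \cite{KRR2} does not apply to them. As in \cite{B,CCG,KRR2}, we start from the infinitesimal condition for a Pfaffian representation to deform with the equation. This condition says that two ideals are nested in degree $d$. Our main step uses the self-duality of the resolution of the submaximal Pfaffians to obtain the inclusion in all degrees, after which a differentiation argument gives a contradiction. The module in (ii) comes from perturbing the identity $x^2y^2-(xy)^2=0$. Ballico, Bik, Oneto and Ventura used such a perturbation in \cite{BBOV} to show that bounded strength is not a closed condition.

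Next we turn to the size of the gap. With weights on the variables it can grow exponentially with the dimension, and no completion is needed.

\begin{theorem}\label{weighted}
Let $n\ge 4$, and let $2\le a_1<\dots<a_n$ be pairwise coprime integers with $a_{i+2}\ge a_ia_{i+1}$ for all $i$. Grade $f=x_1^{a_1}+\dots+x_n^{a_n}$ by $\deg x_i=a_1\cdots a_n/a_i$. Then
$$\rgr(f)=2^{n-2}\qquad\text{and}\qquad \rloc(f)\le 2^{\,n-2-\lfloor n/4\rfloor}.$$
\end{theorem}

\noindent For instance, one may take Sylvester's sequence $2,3,7,43,1807,\dots$. By the ultraproduct method that Erman applied to matrix factorizations in \cite{Er}, we then pass to the standard grading.

\begin{theorem}\label{standard}
For each $n\ge 4$ there is a form $F$ in a standard graded polynomial ring, defining a normal hypersurface whose singular locus has codimension $n$ in the ambient space, such that
$$\rgr(F)=2^{n-2}\qquad\text{and}\qquad \rloc(F)\le 2^{\,n-2-\lfloor n/4\rfloor}.$$
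\end{theorem}

\noindent All the modules that we construct respect the bound conjectured in \cite{BGS}, and we do not decide that conjecture. Nor do we know whether $\rgr/\rhat$ is unbounded on smooth hypersurfaces of ordinary projective space.

The paper is arranged as follows. Section $2$ recalls matrix factorizations. In Section $3$ we study the ideal of submaximal Pfaffians attached to an aCM bundle of rank two on a smooth threefold, and in Section $4$ we prove Theorem \ref{smooth}. Section $5$ contains the proof of Theorem \ref{weighted}, and Section $6$ that of Theorem \ref{standard}.

\section{Preliminaries}

Let $S$ be a positively graded polynomial ring over $\kk$, with irrelevant ideal $\mm$ and completion $\widehat S$. Let $f\in\mm^2$ be homogeneous and irreducible, and put $R=S/(f)$. Whenever we pass to $\widehat R=\widehat S/(f)$, the ring $R$ will be normal, so that $\widehat R$ is a domain too. If the grading is standard and $X=V(f)$ is smooth, then graded MCM $R$-modules correspond to aCM vector bundles on $X$. We say that such a bundle \emph{splits} if it is a direct sum of line bundles $\Oo_X(t)$, that is, if the module is free.

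A \emph{matrix factorization} of $f$ is a pair of square matrices $(A,B)$ with $AB=BA=f\cdot\mathrm{Id}$. It is \emph{reduced} if all entries lie in $\mm$. By \cite[\S 6]{E}, in the graded, local and complete settings alike, the MCM modules without free summand are exactly the cokernels of the matrices $A$ in reduced matrix factorizations. The cokernel has rank $r$ if and only if $\det A$ is a unit times $f^r$. The following construction is standard; see \cite{BGS,Kn}.

\begin{lemma}\label{koszul}
Suppose that $f=\sum_{i=1}^s p_iq_i$ with $s\ge2$, where the $p_i,q_i$ lie in the maximal ideal of $S_\mm$ (resp.\ of $\widehat S$). Then $R_\mm$ (resp.\ $\widehat R$) has a non-free MCM module of rank $2^{s-2}$. If the decomposition is homogeneous, then $R$ has a graded one.
\end{lemma}

\begin{proof}
On the exterior algebra of a free module of rank $s$, consider the sum of the exterior product with $(p_i)$ and the contraction with $(q_i)$. Its square is $f$, and it exchanges the even and odd parts. So it gives a reduced matrix factorization $(A,B)$ of size $2^{s-1}$. When the $p_i,q_i$ are indeterminates, $\det A$ has degree $2^{s-1}$ and divides a power of the irreducible quadric $\sum p_iq_i$. Hence $\det A$ is a nonzero scalar times $f^{2^{s-2}}$, and this identity specializes.
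\end{proof}

\begin{remark}\label{low}
If $f$ defines a smooth curve in $\PP^2$ or a smooth surface in $\PP^3$, then $\rgr(f)=\rhat(f)$. Indeed, $f$ lies in the ideal of a point, so Lemma \ref{koszul} gives $\rgr(f)=1$ for curves and $\rgr(f)\le 2$ for surfaces. For surfaces, every MCM $\widehat R$-module of rank one is the completion of a graded one by \cite{Fl}.
\end{remark}

\section{Submaximal Pfaffians on a smooth threefold}

In this section $S$ is the standard graded polynomial ring in five variables, and $X=V(f)\subset\PP^4$ is smooth of degree $d\ge2$. By the Lefschetz theorem, $\mathrm{Pic}(X)$ is generated by $\Oo_X(1)$.

\begin{definition}\label{rep}
Let $m\ge2$, and let $u=(u_1\ge\dots\ge u_{2m})$ be a sequence in $\frac12\ZZ$ such that all the $u_i+u_j$ are integers and $\sum u_i=d$. Denote by $V_u$ the space of skew-symmetric $2m\times 2m$ matrices $A$ whose entry $A_{ij}$ is a form of degree $u_i+u_j$, with $A_{ij}=0$ if $u_i+u_j\le 0$. A \emph{Pfaffian representation} of $f$ of type $u$ is a matrix $A\in V_u$ with $\Pf(A)=f$.
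\end{definition}

By \cite[Theorem B]{B}, an aCM bundle of rank two on $X$ has a minimal presentation over $S$ by a skew-symmetric matrix with Pfaffian $f$. The bundle splits if this matrix has size two. Thus a non-split bundle gives a Pfaffian representation in the above sense.

\begin{lemma}\label{degrees}
Let $A$ be a Pfaffian representation of $f$ of type $u$. Then
\begin{equation}\label{eqdeg}
u_k+u_{2m+3-k}\ge 1\qquad\text{for } 3\le k\le m+1.
\end{equation}
Consequently $u$ belongs to a finite set depending only on $d$, and one of the following holds:
\begin{itemize}
\item[(a)] $u_i+u_j\ge \min\{1,5-d\}$ for all $i<j$;
\item[(b)] $m=3$, $u_1=\dots=u_4=\frac d2-1$ and $u_5=u_6=2-\frac d2$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose that \eqref{eqdeg} fails for some $k$. Then the last $k-2$ columns of $A$ vanish outside the first $k-1$ rows, where they form a $(k-1)\times(k-2)$ matrix $C$. Expanding the Pfaffian, we write $f$ as a combination of the maximal minors of $C$. Up to sign, the coefficients are Pfaffians of submatrices of size $2m-2(k-2)\ge2$, so they lie in $\mm$. Thus $f$ is the determinant of a matrix of size $k-1\ge2$ with entries in $\mm$. Its submaximal minors generate a proper ideal of height at most four, and this ideal contains the partial derivatives of $f$. This contradicts the smoothness of $X$.

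Adding the inequalities \eqref{eqdeg}, we get
\begin{equation}\label{eqtop}
u_1+u_2\le d-m+1.
\end{equation}
We also have $u_2\ge u_3\ge\frac12$ and $u_{2m}\ge1-u_3$. So $m$ and all the $u_i$ are bounded in terms of $d$.

If $m=2$, then (a) follows from \eqref{eqdeg}. If $m\ge3$, then \eqref{eqdeg} for $k=3,4$ and \eqref{eqtop} give
$$u_{2m-1}+u_{2m}\ge 2-u_3-u_4\ge 2-u_1-u_2\ge m+1-d\ge 4-d.$$
Either one of these inequalities is strict and (a) holds, or all are equalities and (b) holds.
\end{proof}

\begin{notation}\label{not}
Greek letters denote pairs $\alpha=(i,j)$ with $i<j$, and we write $u_\alpha=u_i+u_j$. Let $P\in\Lambda=\kk[t_\alpha]$ be the Pfaffian of the generic skew-symmetric matrix of size $2m$. A Pfaffian representation $A$ defines a homomorphism $\Lambda\to S$ by $t_\alpha\mapsto A_\alpha$. We set
$$B_\alpha=\frac{\partial P}{\partial t_\alpha}(A),\qquad G_{\alpha\beta}=\frac{\partial^2P}{\partial t_\alpha\partial t_\beta}(A),\qquad J=(B_\alpha)_\alpha\subset S,\qquad N=S/J.$$
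The forms $B_\alpha$ and $G_{\alpha\beta}$ have degrees $d-u_\alpha$ and $d-u_\alpha-u_\beta$. We always have $J\subset\mm$, and $G_{\alpha\beta}\in\mm$ if $m\ge3$. By the chain rule $J$ contains the partial derivatives of $f$, so $N$ has finite length.
\end{notation}

The derivatives $\partial P/\partial t_\alpha$ are, up to sign, the submaximal Pfaffians of the generic matrix. They minimally generate a Gorenstein ideal $\mathfrak p\subset\Lambda$ of height six, and the minimal free resolution $\mathbb F_\bullet$ of $\Lambda/\mathfrak p$ ends with $\mathbb F_6=\Lambda(-3m)$; see \cite{JPW} and \cite[\S6.4]{W}. The resolution is $\ZZ^{2m}$-graded, where $t_{ij}$ has as degree the sum of the $i$-th and $j$-th basis vectors. By symmetry, the generator of $\mathbb F_6$ has multidegree $(3,\dots,3)$. Therefore $F_\bullet=\mathbb F_\bullet\otimes_\Lambda S$ is a complex of graded free $S$-modules with
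\begin{equation}\label{eqdual}
F_1=\bigoplus_\alpha S(u_\alpha-d),\qquad F_\bullet^\vee\cong F_{6-\bullet}(3d),\qquad F_5=\bigoplus_\alpha S(-2d-u_\alpha).
\end{equation}
Its homology modules $H_i=\Tor_i^\Lambda(\Lambda/\mathfrak p,S)$ are killed by $J$, so they have finite length, and $H_0=N$.

\begin{lemma}\label{duality}
We have $H_i=0$ for $i\ge2$, and $\dim (H_1)_t=\dim N_{3d-5-t}$ for all $t\in\ZZ$.
\end{lemma}

\begin{proof}
Since $H_i$ has finite length, $\Ext_S^j(H_i,S)$ vanishes for $j\neq5$. So the hyperext spectral sequence and \eqref{eqdual} give
$$\Ext_S^5(H_i,S)\cong H^{5+i}(F_\bullet^\vee)\cong H_{1-i}(3d).$$
By local duality, the part of degree $j$ of the left-hand side is dual to $(H_i)_{-j-5}$. Both assertions follow.
\end{proof}

\begin{lemma}\label{consequences}
Assume that $d=2e$ with $e\ge5$, and that $N_t=0$ for $t\ge 3e-1$.
\begin{itemize}
\item[(i)] For $t\le d-1$, the dimension of the socle $\soc(N)_t$ is at most the number of pairs $\alpha$ with $2d+u_\alpha=t+5$.
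\item[(ii)] If $\sum_\alpha c_\alpha B_\alpha=0$ is a homogeneous relation of total degree at most $3e-4$, then $\sum_\alpha c_\alpha G_{\alpha\beta}\in J$ for every $\beta$.
\end{itemize}
\end{lemma}

\begin{proof}
By Lemma \ref{duality} we have $(H_1)_t=0$ for $t\le 3e-4$.

\quad (i) The exact triangle $H_1[1]\to F_\bullet\to N$ yields an exact sequence
$$H_5(F_\bullet\otimes_S\kk)\longrightarrow\Tor_5^S(N,\kk)\longrightarrow\Tor_3^S(H_1,\kk).$$
The last term vanishes in degrees less than $3e$, and in particular in degree $t+5\le 2e+4$. Since $\Tor^S_5(N,\kk)_{t+5}\cong\soc(N)_t$, we conclude by the description of $F_5$ in \eqref{eqdual}.

\quad (ii) The relation is a cycle of $F_1$ in a degree where $H_1$ vanishes, so it is a boundary. Hence it is an $S$-linear combination of specializations of relations $\sum_\alpha r_\alpha\,\partial P/\partial t_\alpha=0$ in $\Lambda$. Differentiating such a relation with respect to $t_\beta$, we get $\sum_\alpha r_\alpha\,\partial^2P/\partial t_\alpha\partial t_\beta\in\mathfrak p$. Now specialize to $S$.
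\end{proof}

\section{Modules of rank two on cones over threefolds}

Fix $d=2e\ge20$ and $S=\kk[x,y,z_1,z_2,z_3]$. Consider the affine space $T=((x,y)^2)_d\times S_e^{\oplus3}$ and the morphism
$$\Phi\colon T\longrightarrow S_d,\qquad (Q,g_1,g_2,g_3)\longmapsto Q+g_1^2+g_2g_3.$$
Let $T^\circ\subset T$ be the open set on which this form defines a smooth threefold and $x,y,g_1,g_2,g_3$ is a regular sequence. It is not empty. Indeed, the Fermat form is obtained from $Q=x^d+y^d$, $g_1=z_1^e$, $g_2=z_2^e+\sqrt{-1}\,z_3^e$ and $g_3=z_2^e-\sqrt{-1}\,z_3^e$.

For $\tau=(Q,g_1,g_2,g_3)\in T^\circ$ we put $f=\Phi(\tau)$ and
$$I=(x^2,y^2,xy,g_1,g_2,g_3).$$
The image of the differential of $\Phi$ at $\tau$ is $I_d$. The complete intersection $S/(x,y,g_1,g_2,g_3)$ vanishes in degrees above $3e-3$, and the ideal $(x,y)\,S/I$ is a module over it generated in degree one. Thus
\begin{equation}\label{eqI}
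I_t=S_t\qquad\text{for } t\ge3e-1.
\end{equation}

\begin{proposition}\label{formal}
For every $\tau\in T^\circ$, the ring $\widehat S/(f)$ has a non-free MCM module of rank two.
\end{proposition}

\begin{proof}
Write $Q=h_1y^2+h_2x^2-2h_3xy$ with $h_i\in S_{d-2}$. Consider the quadratic form $q(v)=v_1v_2-v_3^2+v_4^2+v_5v_6$, and put $b(v,w)=q(v+w)-q(v)-q(w)$. Let
$$p=(x^2,y^2,xy,g_1,g_2,g_3).$$
Call $v\in\widehat S^{\oplus6}$ \emph{admissible} if $v_i-p_i\in\mm^{1+\deg p_i}\widehat S$ for all $i$. The vector $v=p+(h_1,h_2,h_3,0,0,0)$ is admissible, and
$$q(v)-f=h_1h_2-h_3^2\in\mm^{4e-4}\subset\mm^{3e-1}.$$

Now let $v$ be any admissible vector with $q(v)-f\in\mm^t\widehat S$ and $t\ge3e-1$, and let $\varepsilon$ be the part of degree $t$ of $q(v)-f$. By \eqref{eqI} there is a vector $w$ with $b(p,w)=-\varepsilon$, whose first three entries lie in $S_{t-2}$ and whose last three lie in $S_{t-e}$. Then $v+w$ is admissible, and
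$$q(v+w)-f=\bigl(q(v)-f-\varepsilon\bigr)+b(v-p,w)+q(w).$$
All three terms lie in $\mm^{t+1}\widehat S$; for the last one we use $2(t-e)>t$. The orders of the corrections tend to infinity. So by iterating we obtain an admissible $v$ with
$$f=q(v)=v_1v_2+(v_4-v_3)(v_4+v_3)+v_5v_6,$$
and Lemma \ref{koszul} applies with $s=3$.
\end{proof}

\begin{proposition}\label{tangent}
Let $\tau\in T^\circ$, let $A$ be a Pfaffian representation of $f$, and let $J$ be as in Notation \ref{not}. Then $I_d\not\subset J$.
\end{proposition}

\begin{proof}
Assume $I_d\subset J$. As $I$ is generated in degrees at most $d$, we have $I_t\subset J$ for all $t\ge d$. By \eqref{eqI} we get $N_t=0$ for $t\ge3e-1$, so we may use Lemma \ref{consequences}.

\quad\emph{Claim 1:} Case (b) of Lemma \ref{degrees} does not occur.

\quad\emph{Proof of Claim 1:} In case (b) we have $A_{56}=0$, and the entries $A_{ij}$ with $i\le4<j$ form a $4\times2$ matrix of linear forms. The ideal $J$ is generated by the $2\times2$ minors of this matrix, by eight forms of degree $d-1$, and by one form of degree $2d-4$. The minors generate an ideal of height at most three, so they vanish on an integral curve $C\subset\PP^4$. Hence the image of $J_{d-1}$ in $H^0(\Oo_C(d-1))$ has dimension at most $8$.

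The image of $I_{d-1}$ in $N$ lies in $\soc(N)_{d-1}$. This space has dimension at most one by Lemma \ref{consequences}(i), since only $\alpha=(5,6)$ satisfies $u_\alpha=4-d$. So the image of $I_{d-1}$ in $H^0(\Oo_C(d-1))$ has dimension at most $9$.

On the other hand, $I$ is $\mm$-primary, so one of its six generators does not vanish on $C$. Let $\delta\le e$ be its degree. The Hilbert function of $C$ in degree $d-1-\delta$ is at least $d-\delta$. Thus the multiples of this generator already give an image of dimension at least $d-\delta\ge e\ge10$, a contradiction.

\quad\emph{Claim 2:} $I\subset J$.

\quad\emph{Proof of Claim 2:} By Claim 1 we have $2d+u_\alpha\ge d+5$ for all $\alpha$. So $N$ has no socle in degrees less than $d$, by Lemma \ref{consequences}(i). The submodule $(I+J)/J$ of $N$ is concentrated in such degrees, and hence it is zero.

\quad\emph{Claim 3:} $m\ge3$.

\quad\emph{Proof of Claim 3:} If $m=2$, then $J$ is generated by the six entries $A_\alpha$. We may label them $p_i,q_i$, for $i=1,2,3$, so that $\deg p_i+\deg q_i=d$ and $\deg p_i\le e\le\deg q_i$. Since $(x^2,y^2)\subset J$ has height two, at least two of these generators have degree at most two, say $p_1$ and $p_2$. Then $q_1$ and $q_2$ have degree at least $d-2>e$. As $I$ is generated in degrees at most $e$, Claim 2 gives $I\subset(p_1,p_2,p_3,q_3)$. This is impossible because $I$ has height five.

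\quad\emph{Claim 4:} Let $\partial=\partial/\partial z_\nu$ with $\nu\in\{1,2,3\}$. If $h\in J$ is a form of degree at most $e$, then $\partial h\in J$.

\quad\emph{Proof of Claim 4:} Denote now by $p_1,\dots,p_6$ the generators $x^2,y^2,xy,g_1,g_2,g_3$ of $I$. Since $\partial Q\in(x,y)^2$, we have $\partial f\in I$. Using Claim 2, choose homogeneous expressions
$$\partial f=\sum_j\lambda_jp_j,\qquad p_j=\sum_\alpha c_{j\alpha}B_\alpha,\qquad h=\sum_\beta c_\beta B_\beta.$$
The chain rule gives $\partial f=\sum_\alpha(\partial A_\alpha)B_\alpha$. Therefore
$$\sum_\alpha\Bigl(\partial A_\alpha-\sum_j\lambda_jc_{j\alpha}\Bigr)B_\alpha=0$$
is a relation of total degree $d-1\le3e-4$. By the chain rule and Lemma \ref{consequences}(ii), we have, modulo $J$,
$$\partial h\equiv\sum_\beta c_\beta\,\partial B_\beta=\sum_{\alpha,\beta}(\partial A_\alpha)G_{\alpha\beta}\,c_\beta\equiv\sum_j\lambda_j\Bigl(\sum_{\alpha,\beta}c_{j\alpha}G_{\alpha\beta}\,c_\beta\Bigr).$$
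The $j$-th expression in parentheses is homogeneous of degree $\deg p_j+\deg h-d\le0$. It also lies in $\mm$, by Claim 3. So it vanishes, and Claim 4 is proved.

Finally, $g_1\in J$ has degree $e$, and $g_1\notin(x,y)$. Hence some derivative of $g_1$ of order $e$ in the variables $z_\nu$ is a nonzero constant. By Claim 4 this constant lies in $J$, which is absurd.
\end{proof}

\begin{proof}[Proof of Theorem \ref{smooth}:]
Smoothness holds on $T^\circ$, and (ii) is Proposition \ref{formal}. For (i), Lemma \ref{degrees} leaves finitely many types $u$ to consider. So it is enough to show that, for each of them, the projection
$$Z_u=\{(\tau,A)\in T^\circ\times V_u\mid \Pf(A)=\Phi(\tau)\}_{\mathrm{red}}\longrightarrow T^\circ$$
is not dominant. Otherwise, by generic smoothness, its differential is surjective at some point $(\tau,A)$. Then for every tangent vector $\dot\tau$ at $\tau$ there is $\dot A\in V_u$ with
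$$d\Phi_\tau(\dot\tau)=\sum_\alpha\dot A_\alpha B_\alpha\in J.$$
This means that $I_d\subset J$, contrary to Proposition \ref{tangent}.
\end{proof}

\section{Sums of powers with coprime exponents}

We first compute the graded minimum. A module on a cyclic cover may be regarded as a factorization of the branch equation into several matrices. This point of view is familiar from \cite{HUB}, and from \cite{KLM} for sums of three powers. We use the filtration that such a factorization induces on a free module.

\begin{proposition}\label{graded}
Let $n\ge2$, let $a_1,\dots,a_n\ge2$ be pairwise coprime, and grade $f=\sum x_i^{a_i}$ by $\deg x_i=a_1\cdots a_n/a_i$. Then $\rgr(f)=2^{n-2}$.
\end{proposition}

\begin{proof}
Lemma \ref{koszul}, applied to $f=\sum x_i\cdot x_i^{a_i-1}$, gives $\rgr(f)\le2^{n-2}$. We prove the opposite inequality by induction on $n$. It is clear for $n=2$, where $R$ is a domain because $a_1$ and $a_2$ are coprime.

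Let $n\ge3$, and let $M$ be a non-free graded MCM $R$-module. Put
$$S'=\kk[x_1,\dots,x_{n-1}],\qquad f'=f-x_n^{a_n},\qquad R'=S'/(f')=R/(x_n).$$
Since $R$ is finite over $S'$, the module $M$ is free over $S'$. The degrees of $x_1,\dots,x_{n-1}$ are multiples of $a_n$, while $w=\deg x_n$ is prime to $a_n$. For $j\in\ZZ/a_n$, let $M^j$ be the sum of the graded pieces of $M$ whose degree is congruent to $jw$ modulo $a_n$. Then $M=\bigoplus_jM^j$, each $M^j$ is a free $S'$-module, and $x_nM^{j-1}\subset M^j$. We get
$$M/x_nM=\bigoplus_{j\in\ZZ/a_n}L^j,\qquad L^j=M^j/x_nM^{j-1}.$$
Each $L^j$ is zero or an MCM $R'$-module. After shifting its degrees and dividing them by $a_n$, it is graded for the grading of $R'$ prescribed in the statement. Comparing Hilbert series shows that the rank of $M/x_nM$ over $R'$ equals that of $M$ over $R$. Moreover $M/x_nM$ is not free, since $M$ is not free and $x_n$ is regular on both $R$ and $M$. So at least one $L^j$ is non-free.

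\quad\emph{Claim:} At least two of the $L^j$ are non-free.

\quad\emph{Proof of Claim:} The chain
$$M^0\supset x_nM^{-1}\supset x_n^2M^{-2}\supset\dots\supset x_n^{a_n}M^{-a_n}=f'M^0$$
induces a filtration of the free $R'$-module $M^0/f'M^0$. Each $L^j$ occurs once among its successive quotients, up to a shift. Suppose that exactly one of these quotients, say $L$, is non-free. Since $R'$ is Gorenstein and $L$ is MCM, we have $\Ext^1_{R'}(L,R')=0$. So the filtration splits, and $L$ is a direct summand of a free module. Being graded, $L$ is then free, a contradiction.

By the Claim and the inductive assumption, $M$ has rank at least $2\cdot2^{n-3}$.
\end{proof}

If homogeneity is not required, then four powers can be written as three products.

\begin{lemma}\label{four}
Let $a,b,c,e\ge2$ be pairwise coprime, with $a,b\ge ce$. Then $x^a+y^b+z^c+w^e$ is a sum of three products of pairs of polynomials without constant term.
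\end{lemma}

\begin{proof}
Since $a,b\ge ce$, we may write $a=ic+je$ and $b=kc+le$ with nonnegative integers $i,j,k,l$. They are all positive by coprimality. Set $\varphi=x^iy^j$ and $\psi=x^ky^l$. Then
\begin{align*}
x^a+y^b+z^c+w^e={}&(z^c+\varphi^c)+(w^e+\psi^e)\\
&+\bigl(x^{ic}(x^{je}-y^{jc})-y^{le}(x^{ke}-y^{kc})\bigr).
\end{align*}
The first summand is a product of $c\ge2$ linear forms in $z$ and $\varphi$, and the second is a product of $e\ge2$ linear forms in $w$ and $\psi$. The third is $x^e-y^c$ times a polynomial in the ideal $(x^{ic},y^{le})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{weighted}:]
The equality is Proposition \ref{graded}. Divide the first $4\lfloor n/4\rfloor$ variables into consecutive groups of four. In each group, both of the larger exponents are at least the product of the two smaller ones, so Lemma \ref{four} applies. Each remaining power is a single product. Thus
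\begin{equation}\label{eqshort}
f=\sum_{i=1}^{n-\lfloor n/4\rfloor}p_iq_i\qquad\text{with } p_i,q_i\in\mm,
\end{equation}
and the inequality follows from Lemma \ref{koszul}.
\end{proof}

\section{Passage to the standard grading}

Recall that the \emph{strength} of a form is the least number of products of two forms of positive degree needed to write it as a sum. Following Erman \cite{Er}, we substitute forms of large strength for the variables.

Fix a non-principal ultrafilter on the positive integers. Let $K$ be the corresponding ultrapower of $\kk$, which is again algebraically closed of characteristic $0$. Let $\mathbf S$ be the graded ultrapower of the standard graded polynomial ring over $\kk$ in countably many variables. An element of $\mathbf S_t$ is thus a sequence of forms of degree $t$, and two sequences are identified if they agree on a set in the ultrafilter. Erman, Sam and Snowden proved that $\mathbf S$ is a polynomial ring over $K$ on a set of homogeneous elements of positive degree; see \cite[Theorem 1.3]{ESS}. It follows that any homogeneous elements which are linearly independent in $\mathbf S_+/\mathbf S_+^2$ are part of such a set of variables.

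\begin{proof}[Proof of Theorem \ref{standard}:]
Take $f$ as in Theorem \ref{weighted}, and put $a=a_1\cdots a_n$ and $w_i=a/a_i$. For $\ell\ge1$, consider in the $n\ell$ variables $y_{ij}$ the forms
$$g_{i,\ell}=\sum_{j=1}^\ell y_{ij}^{w_i},\qquad F_\ell=f(g_{1,\ell},\dots,g_{n,\ell}).$$
The form $F_\ell$ has degree $a$, and $\partial F_\ell/\partial y_{ij}=a\,g_{i,\ell}^{a_i-1}y_{ij}^{w_i-1}$. So its singular locus is $V(g_{1,\ell},\dots,g_{n,\ell})$, which has codimension $n\ge4$. In particular, $F_\ell$ defines a normal integral hypersurface. Substituting the $g_{i,\ell}$ in \eqref{eqshort} and in $f=\sum x_i\cdot x_i^{a_i-1}$, we obtain from Lemma \ref{koszul}
$$\rloc(F_\ell)\le2^{\,n-2-\lfloor n/4\rfloor},\qquad \rgr(F_\ell)\le2^{n-2}.$$
It remains to find one $\ell\ge2$ for which the second inequality is an equality. Assume that there is none.

\quad\emph{Claim:} For every $\ell\ge2$ there is a reduced graded matrix factorization $(A_\ell,B_\ell)$ of $F_\ell$ with $\det A_\ell=F_\ell^{\,r}$ for some $0<r<2^{n-2}$, whose size and generator degrees are bounded independently of $\ell$.

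\quad\emph{Proof of Claim:} By assumption there is a reduced graded matrix factorization
$$A\colon E_1\to E_0,\qquad B\colon E_0(-a)\to E_1$$
whose cokernel has positive rank less than $2^{n-2}$. The nonzero entries of $A$ have positive degree, so its size is at most $\deg\det A<2^{n-2}a$.

List the degrees of the generators of $E_0$ and $E_1$ together. Let $t$ be the least degree in the list such that none lies in the interval $(t,t+a]$, and let $E_i'\subset E_i$ be spanned by the generators of degree at most $t$. For degree reasons $A(E_1')\subset E_0'$ and $B(E_0'(-a))\subset E_1'$. So we get a nonzero reduced matrix factorization $(A',B')$. Since $A$ is block triangular with $A'$ as a diagonal block, $\det A'$ divides $\det A$. Consecutive degrees in the list for $(A',B')$ differ by at most $a$, so after a twist all of them lie between $0$ and $2^{n-1}a^2$. Rescaling $A'$ and $B'$, we obtain the Claim.

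There are finitely many choices for $r$, the size and the generator degrees. So these data are constant on a set in the ultrafilter. The matrices $(A_\ell,B_\ell)$ then define a graded matrix factorization $(\mathbf A,\mathbf B)$ of $f(g_1,\dots,g_n)$ over $\mathbf S$, where $g_i=(g_{i,\ell})_\ell$. Its entries lie in $\mathbf S_+$, and $\det\mathbf A=f(g_1,\dots,g_n)^r$.

A sum of $s$ products has singular locus of codimension at most $2s$. Hence $g_{i,\ell}$ has strength at least $\ell/2$, and $g_i\notin\mathbf S_+^2$. The degrees $w_i$ are distinct, so the $g_i$ are linearly independent in $\mathbf S_+/\mathbf S_+^2$. Therefore there is a graded homomorphism of $K$-algebras $\mathbf S\to K[x_1,\dots,x_n]$, where $\deg x_i=w_i$, that sends $g_i$ to $x_i$. It takes $(\mathbf A,\mathbf B)$ to a reduced graded matrix factorization of $f$ whose cokernel has rank $r$ with $0<r<2^{n-2}$. This contradicts Proposition \ref{graded} over the field $K$.
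\end{proof}

\end{document}
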